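\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lt}{\otimes^{L}}
\newcommand{\RG}{R\Gamma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\keywords{Chevalley-Shephard-Todd, finite group scheme, wild ramification, perfect ring, $F$-nilpotent}
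\subjclass[2020]{14B05, 13A35, 13A50, 14L15.}

\title[CST for Wild Covers]{The Chevalley-Shephard-Todd Theorem for Wild Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chevalley-Shephard-Todd theorem, up to Frobenius, for arbitrary finite covers in characteristic $p$. If a normal variety $Y$ is a finite image of a smooth variety, then a power of the Frobenius of $Y$ factors locally through a smooth variety if and only if the punctured strict localizations of $Y$ at points of codimension $d\geq 2$ are simply connected and $\Fp$-acyclic in degrees less than $d$. Nothing is assumed about the degree of the cover, and it need not be Galois, separable, or split. As an application, we determine when the quotient of a smooth variety by any finite group scheme has this property.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $k$ be an algebraically closed field and $f:X\rightarrow Y$ a finite surjective morphism from a smooth variety to a normal one, for instance the quotient map for an action of a finite group scheme. A basic problem is to decide when $Y$ is smooth. For a finite group of order invertible in $k$, the Chevalley-Shephard-Todd theorem says that this happens exactly when the stabilizers are generated by pseudo-reflections \cite{serre}. Satriano \cite{satriano} extended this to finite linearly reductive group schemes. Recently Xu and Liu independently removed the group altogether, proving a conjecture of Gurjar (see \cite[2.24]{kollar}):

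\begin{theorem}[{\cite[Thm 1.2]{xu}, \cite[Thm 1.2]{liu}}]
\label{thm:tame}
If $\deg f$ is invertible in $k$, then $Y$ is \'etale locally the quotient of a smooth variety by a finite group of invertible order which acts freely in codimension one.
\end{theorem}

In all of these results $\OO_Y$ is a direct summand of $f_*\OO_X$, and the proofs depend on averaging. Here we treat arbitrary $f$, so from now on $k$ has characteristic $p>0$. Both the hypothesis and the conclusion of the classical theorem have to be adjusted. We start with the hypothesis.

\begin{definition}
\label{def:top}
Let $Y$ be a normal variety. For a point $y\in Y$, closed or not, let $d(y)=\dim\OO_{Y,y}$ and let $U_y$ be the punctured spectrum of the strict henselization of $\OO_{Y,y}$. We call $Y$ \emph{locally simply connected} if $U_y$ is simply connected whenever $d(y)\geq2$. We call $Y$ \emph{topologically smooth} if, in addition,
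\[
H^i_{\textup{\'et}}(U_y,\Fp)=0\quad\textrm{for all } y \textrm{ and all } 0<i<d(y).
\]
\end{definition}

For the quotient of a smooth variety by a finite group, the first condition says that the stabilizers are generated by pseudo-reflections (Lemma \ref{l:stabilizers}). The second is automatic in the tame case, but in general it does not follow from the first (Example \ref{ex:H2}).

These conditions are invariant under universal homeomorphisms, so they cannot force $Y$ to be smooth. They do not do so even when $f$ is Galois (Example \ref{ex:singular}). The conclusion that they do force is the following.

\begin{definition}
\label{def:frob}
A variety $Y$ is \emph{smooth up to Frobenius} if it is covered by open subsets $Y'$ for which some power of the absolute Frobenius factors as
\[
F^e:Y'\stackrel{\iota}{\longrightarrow} W\stackrel{\rho}{\longrightarrow} Y',
\]
where $W$ is a smooth variety and $\rho$ is a $k$-morphism.
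\end{definition}

With $e=0$ this is ordinary smoothness, since a retract of a smooth variety is smooth. In its simplest form, our result reads

\begin{theorem}
\label{thm:intrinsic}
A normal variety is smooth up to Frobenius if and only if it is topologically smooth and is \'etale locally the image of a smooth variety under a finite morphism.
\end{theorem}

The full statement involves several further notions. We write $B_\infty$ for the perfection of an $\Fp$-algebra $B$, and similarly for schemes and morphisms. If $(B,\m)$ is a local ring and $\mathbf{t}$ is a set of indeterminates, $B(\mathbf{t})$ denotes the localization of $B[\mathbf{t}]$ at $\m B[\mathbf{t}]$. A Noetherian local domain $(R,\m)$ of dimension $d$ is \emph{$F$-nilpotent} \cite{bb,st} if every element of $H^i_\m(R)$ for $i<d$, and every element of
\[
0^*=\{\eta\in H^d_\m(R)\mid \textrm{there is } c\neq0 \textrm{ in } R\textrm{ with } cF^j(\eta)=0 \textrm{ for all } j\gg0\},
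\]
is killed by a power of Frobenius. For example, $F$-rational rings are $F$-nilpotent. A variety is $F$-nilpotent if all of its local rings are. Our first main theorem is

\begin{theorem}
\label{thm:main}
Let $f:X\rightarrow Y$ be a finite surjective morphism from a smooth variety to a normal variety. The following are equivalent:
\begin{enumerate}
\item $Y$ is topologically smooth.
\item $Y$ is locally simply connected and $F$-nilpotent.
\item $f_\infty:X_\infty\rightarrow Y_\infty$ is flat.
\item The local rings of $Y_\infty$ are coherent.
\item For every local ring $R$ of $Y$, there are a set of indeterminates $\mathbf{t}$ and a regular local ring $R'$ such that $R\subset R'\subset R(\mathbf{t})_\infty$ and $R'_\infty=R(\mathbf{t})_\infty$.
\item $Y$ is smooth up to Frobenius.
\end{enumerate}
\end{theorem}

Condition (3) is the counterpart of Chevalley's theorem that a polynomial ring is free over the invariants of a reflection group. Let us call an automorphism of $X$ a \emph{pseudo-reflection at} $x$ if it fixes pointwise a prime divisor through $x$. For group schemes, Theorem \ref{thm:main} gives

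\begin{corollary}
\label{cor:cst}
Let $G$ be any finite group scheme over $k$ acting faithfully on a smooth affine variety $X$. Then $X/G$ is smooth up to Frobenius if and only if it is $F$-nilpotent and, for every $x\in X(k)$, the stabilizer of $x$ in $G(k)$ is generated by pseudo-reflections at $x$.
\end{corollary}

Kac conjectured that a finite linear group has polynomial invariants as soon as its point stabilizers are generated by pseudo-reflections \cite[Rmk 3]{kw}. This is false; see \cite{chen} for the history, and for recent criteria for polynomiality which assume a splitting or a suitable subgroup of index prime to $p$. Corollary \ref{cor:cst} shows that, up to Frobenius, the only missing condition is $F$-nilpotence, even for non-linear actions.

Regularity descends along faithfully flat maps of Noetherian rings. This does not apply to (3), where the rings are not Noetherian and $f$ itself need not be flat. Our second main theorem supplies the descent statement that we need.

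\begin{theorem}
\label{thm:descent}
Let $R\subset S$ be a local inclusion of local $\Fp$-algebras. If $S$ is regular and $R_\infty\rightarrow S_\infty$ is flat, then there are a set of indeterminates $\mathbf{t}$ and a regular local ring $R'$ such that $R\subset R'\subset R(\mathbf{t})_\infty$ and $R'_\infty=R(\mathbf{t})_\infty$.
\end{theorem}

One consequence is that for finite images of smooth varieties, the conditions of Definition \ref{def:top} control both the topology at all other primes and the tight closure of all ideals.

\begin{corollary}
\label{cor:consequences}
Let $Y$ be a topologically smooth normal variety which is a finite image of a smooth variety.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\ell\neq p$ is prime and $d(y)\geq1$, then $H^i_{\textup{\'et}}(U_y,\Z/\ell)$ is $\Z/\ell$ for $i=0$ and $i=2d(y)-1$, and is zero otherwise.
\item There is a power $q$ of $p$ such that $(I^*)^{[q]}=I^{[q]}$ for every ideal $I$ of every local ring of $Y$, where $I^*$ is the tight closure of $I$.
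\end{enumerate}
\end{corollary}

\begin{remark}
Noetherian rings with coherent perfection were introduced by Shimomoto \cite{shimomoto} under the name \emph{$F$-coherent}. The basic examples are the rings having the same perfection as a regular ring, and (4)$\Rightarrow$(5) is a stable converse for finite images of smooth varieties. The set $\mathbf{t}$ which we construct is infinite. We do not know whether it can always be taken finite or empty. In particular, we do not claim that $Y$ itself is locally universally homeomorphic to a smooth variety.
\end{remark}

The main step is (1)$\Rightarrow$(3). We regard $X\times_YX$ as a loop space of $Y$ and show that its first non-zero local cohomology group below the top degree would produce either a covering of some $U_y$ or a class in $H^*_{\textup{\'et}}(U_y,\Fp)$. The use of this fiber product goes back to Dufresne \cite{dufresne} and Dufresne-Jeffries \cite{dj}, who derived necessary conditions on linear groups from its connectedness and its local cohomology. In place of averaging, we use the Tor-independence of perfect rings due to Bhatt and Scholze \cite{bs}, together with the Frobenius argument behind almost purity in characteristic $p$ (see \cite{gr}).

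Section \ref{sec:perfect} collects facts about perfect rings. We prove (1)$\Rightarrow$(3) in Section \ref{sec:flat} and Theorem \ref{thm:descent} in Section \ref{sec:descent}. Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:intrinsic} and \ref{thm:main} and of Corollary \ref{cor:consequences}. Section \ref{sec:quotients} contains the proof of Corollary \ref{cor:cst} and the two examples.

\medskip
\noindent\textbf{Notation.} Varieties are integral, and regular rings are Noetherian. The letter $q$ always denotes a power of $p$, and $\m_B$ is the maximal ideal of a local ring $B$. Complexes are graded cohomologically, and $D^{\geq a}$ consists of those with no cohomology in degrees less than $a$. Local cohomology is always taken with respect to an ideal of a Noetherian subring and is computed by the \v{C}ech complex, so it commutes with derived tensor products. Cohomology with finite coefficients is \'etale cohomology. We freely use that universal homeomorphisms do not change the \'etale site, and that perfection commutes with ind-\'etale base change.

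\section{Perfect Rings}
\label{sec:perfect}
We begin by recalling two facts from \cite[Lemma 3.16]{bs} and its proof. First, if $B$ and $C$ are perfect algebras over a perfect ring $A$, then
\begin{equation}
\label{eq:torind}
B\Lt_AC=B\otimes_AC,
\end{equation}
and this ring is perfect. Second, for $x\in A$, the ideal $(x^{1/p^\infty})$ is a flat $A$-module.

\begin{lemma}
\label{l:residue}
Let $R$ be a Noetherian local $\Fp$-algebra of dimension $d$, and let $\kappa$ be the residue field of $R_\infty$. Then $\kappa$ has flat dimension at most $d$ over $R_\infty$. If $E$ is a bounded above complex of $R_\infty$-modules whose cohomology modules are $\kappa$-vector spaces, then $E\simeq\kappa\Lt_{R_\infty}E$.
\end{lemma}
\begin{proof}
If $x_1,\dots,x_d$ is a system of parameters of $R$, then by (\ref{eq:torind}), $\kappa$ is the derived tensor product of the rings $R_\infty/(x_i^{1/p^\infty})$. Each of these has flat dimension at most $1$, which gives the first claim. The second reduces to the case $E=\kappa$, where it is (\ref{eq:torind}).
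\end{proof}

The next lemma is a form of miracle flatness.

\begin{lemma}
\label{l:miracle}
Let $R$ be a Noetherian local domain of characteristic $p$ such that $R_\infty$ is coherent. Let $K$ be a bounded complex of $R_\infty$-modules with
\[
H^i_{\mf{p}}(K_{\mf{p}})=0\quad\textrm{for all }\mf{p}\in\Spec R\textrm{ and all } i<\hgt\mf{p}.
\]
Then $N\Lt_{R_\infty}K\in D^{\geq0}$ for every $R_\infty$-module $N$. In particular, if $K$ is a module, then it is flat.
\end{lemma}
\begin{proof}
We may assume $N$ is finitely presented. Let $L=N\Lt K$ and suppose that $L\notin D^{\geq0}$. Choose $\mf{p}$ minimal with $L_{\mf{p}}\notin D^{\geq 0}$. After localizing, $\mf{p}$ is the maximal ideal; let $d$ be its height. By coherence, $N$ has a minimal resolution by finite free modules, and by Lemma \ref{l:residue} this resolution has length at most $d$. Hence $L$ is bounded and
\[
\RG_{\mf{p}}(L)=N\Lt\RG_{\mf{p}}(K)\in D^{\geq0}.
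\]
Let $i<0$ be least with $H^i(L)\neq0$. This module is supported at the closed point, so $H^i_{\mf{p}}(L)=H^i(L)\neq0$, a contradiction.
\end{proof}

If $S$ is a regular local ring of characteristic $p$, then the maps $S^{1/q}\rightarrow S^{1/pq}$ are faithfully flat \cite{kunz}. So $S_\infty$ is coherent and faithfully flat over each $S^{1/q}$. Thus Lemma \ref{l:miracle} applies to $S$, and every flat $S_\infty$-module satisfies its hypothesis.

\begin{lemma}
\label{l:nofixed}
Let $P$ be a regular local ring of characteristic $p$, let $I\subset P$ be an ideal, and let $\eta\in H^i_I(P_\infty)$. If there is a non-zero $c\in P$ with $c^{1/q}\eta=0$ for all $q$, then $\eta=0$. In particular, if $I\neq0$ and $F(\eta)=\eta$, then $\eta=0$.
\end{lemma}
\begin{proof}
The class $\eta$ comes from an element of some $H^i_I(P^{1/q_0})$. Let $\mf{b}\subset P^{1/q_0}$ be the annihilator of that element. By flatness, the annihilator of $\eta$ is $\mf{b}P_\infty$. So for all $q$,
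\[
c\in\mf{b}^qP_\infty\cap P^{1/q_0}=\mf{b}^q,
\]
and Krull's intersection theorem shows that $\mf{b}$ is the unit ideal. For the last claim, choose a non-zero $c\in I$ with $c\eta=0$ and apply the powers of $F^{-1}$.
\end{proof}

\section{Flatness of Wild Covers}
\label{sec:flat}
The implication (1)$\Rightarrow$(3) of Theorem \ref{thm:main} will follow by induction on codimension from

\begin{proposition}
\label{prop:local}
Let $(R,\m)$ be a strictly henselian Noetherian normal local domain of characteristic $p$ and dimension $d\geq2$, with punctured spectrum $U$. Let $R\subset S$ be a finite extension with $S$ regular local. Suppose that $S_\infty$ is flat over $R_\infty$ at all non-maximal primes, that $U$ is simply connected, and that $H^i(U,\Fp)=0$ for $0<i<d$. Then $S_\infty$ is flat over $R_\infty$.
\end{proposition}

We keep these hypotheses until the proposition is proved, and set
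\[
\Lambda=R_\infty,\qquad A=S_\infty,\qquad Q=A/\Lambda.
\]
Since $R$ is strictly henselian, $\Lambda$ and $A$ have the same algebraically closed residue field $\kappa$. The ring $A/\m_\Lambda A$ is perfect and has only one prime, so $\m_\Lambda A=\m_A$. By (\ref{eq:torind}), we then have $\kappa\Lt_\Lambda A=\kappa$, and therefore
\begin{equation}
\label{eq:kQ}
\kappa\Lt_\Lambda Q=0.
\end{equation}

\subsection{Tensor Powers of the Cokernel}
For $j\geq1$, let $Q_j$ be the $j$-fold derived tensor power of $Q$ over $\Lambda$. We first bound the flat dimension of $Q_j$ independently of $j$.

\begin{lemma}
\label{l:almost}
For every $\Lambda$-module $N$ and every $i>0$, the module $\Tor_i^\Lambda(N,Q)$ is killed by $\m_\Lambda$.
\end{lemma}
\begin{proof}
The module $Q$ is the filtered colimit of the finitely presented $\Lambda$-modules
\[
E_q=(S^{1/q}/R^{1/q})\otimes_{R^{1/q}}\Lambda.
\]
Let $\alpha_q:E_q\rightarrow Q$ be the natural map, and let $c\in\m$. Since $\Lambda[1/c]\rightarrow A[1/c]$ is faithfully flat, $Q[1/c]$ is flat, and so $\alpha_1[1/c]$ factors through a finite free module. Clearing denominators, we find an integer $a$ such that $c^a\alpha_1$ factors through a finite free $\Lambda$-module.

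The inverse of the $q$-th power map is an automorphism of $A$ which preserves $\Lambda$ and carries $R\subset S$ to $R^{1/q}\subset S^{1/q}$. It follows that $c^{a/q}\alpha_q$ factors through a finite free module for every $q$. An element of $\Tor_i^\Lambda(N,Q)$ comes from $\Tor_i^\Lambda(N,E_q)$ for all large $q$, so it is killed by $c^{a/q}$ for all large $q$. Hence it is killed by all $p$-power roots of $c$, and as $c$ varies these generate $\m_\Lambda$.
\end{proof}

\begin{lemma}
\label{l:bounded}
For every $\Lambda$-module $N$ and every $j\geq1$, we have $N\Lt_\Lambda Q_j\in D^{\geq-d}$.
\end{lemma}
\begin{proof}
Let $L=N\Lt_\Lambda Q$ and consider the triangle
\[
\tau^{<0}L\longrightarrow L\longrightarrow N\otimes_\Lambda Q.
\]
By Lemma \ref{l:almost}, the cohomology modules of $\tau^{<0}L$ are $\kappa$-vector spaces, and by (\ref{eq:kQ}), $\kappa\Lt_\Lambda L=0$. Lemma \ref{l:residue} now gives
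\[
\tau^{<0}L\simeq\kappa\Lt_\Lambda\tau^{<0}L\simeq\bigl(\kappa\Lt_\Lambda(N\otimes_\Lambda Q)\bigr)[-1]\in D^{\geq1-d}.
\]
This settles the case $j=1$. By (\ref{eq:kQ}) again, $(\tau^{<0}L)\Lt_\Lambda Q_j=0$. Hence $N\Lt_\Lambda Q_{j+1}\simeq(N\otimes_\Lambda Q)\Lt_\Lambda Q_j$, and the general case follows by induction.
\end{proof}

\subsection{The Depth of the Fiber Product}
Let
\[
C=A\otimes_\Lambda A=(S\otimes_RS)_\infty,
\]
viewed as an $A$-algebra through the first factor. It is integral over $\Lambda$ and $C/\m_\Lambda C=\kappa$, so it is a strictly henselian local ring with maximal ideal $\m_\Lambda C$. Let
\[
M_j=A\Lt_\Lambda Q_j,\qquad M=M_1.
\]
The map $A\rightarrow C$ is split by multiplication. So by (\ref{eq:torind}), $M$ is the module $C/A$, and $C\simeq A\oplus M$. Tensoring $\Lambda\rightarrow A\rightarrow Q$ with $Q_j$, we obtain triangles
\begin{equation}
\label{eq:triangle}
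Q_j\longrightarrow M_j\longrightarrow Q_{j+1}.
\end{equation}
For $j=1$, the first arrow is induced by the ring map $A\rightarrow C$ sending $b$ to $1\otimes b$. In particular, it commutes with Frobenius.

Since $\RG_\m(A)=H^d_\m(A)[-d]$, for $i<d$ we have
\[
H^i_\m(C)=H^i_\m(M)=\Tor^\Lambda_{d-i}(H^d_\m(A),Q).
\]
By Lemma \ref{l:almost}, these modules are $\kappa$-vector spaces. We now show that they vanish.

\begin{lemma}
\label{l:fixed}
If $i<d$ and $H^i_\m(C)\neq0$, then $H^i_\m(C)$ contains a non-zero element fixed by Frobenius.
\end{lemma}
\begin{proof}
Let $V$ be the image in $H^i_\m(C)$ of the Artinian $R$-module $H^i_\m(S\otimes_RS)$. It is $F$-stable. As it is killed by $\m$, it is finite-dimensional over $R/\m$. Frobenius is bijective on $H^i_\m(C)$, and each element is carried into $V$ by some power of $F$, so $V\neq0$. The $\kappa$-span of $V$ is therefore a non-zero finite-dimensional vector space with an injective $p$-linear endomorphism. Since $\kappa$ is algebraically closed, it has a basis of fixed vectors.
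\end{proof}

\begin{lemma}
\label{l:depthtwo}
We have $H^0_\m(C)=H^1_\m(C)=0$.
\end{lemma}
\begin{proof}
An element of $H^0_\m(C)$ is killed by $\m_C\neq0$, so it lies in $\m_C$ and has square zero. As $C$ is reduced, $H^0_\m(C)=0$.

We claim that the punctured spectrum $Z$ of $C$ is connected. The field $\Frac\Lambda$ is perfect, so $\Frac A$ lies in a finite Galois extension of it. Let $\Gamma$ be the Galois group and $T$ the integral closure of $\Lambda$ in this extension. Then $T$ is a local domain and $T^\Gamma=\Lambda$. Let $T^0$ be the punctured spectrum of $T$. For $g\in\Gamma$, let $Z_g\subset Z$ be the image of $T^0$ under the map defined by
\[
C\longrightarrow T,\qquad a\otimes b\longmapsto a\,g(b).
\]
Each $Z_g$ is connected. The $Z_g$ cover $Z$, because $\Gamma$ acts transitively on the geometric points of $\Spec T$ above a given geometric point of $\Spec\Lambda$. If $\sigma\in\Gamma$ fixes a geometric point of $T^0$, then the image of that point in $Z_g$ also lies in $Z_{\sigma g}$. Such elements $\sigma$ generate a normal subgroup $\Gamma'$, and $\Gamma/\Gamma'$ acts freely on $T^0/\Gamma'$. So $T^0/\Gamma'$ is a connected finite \'etale cover of $U_\infty$ with group $\Gamma/\Gamma'$. As $U$ is simply connected, $\Gamma'=\Gamma$, and the claim follows.

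Now $H^1_\m(C)=H^0(Z,\OO_Z)/C$. Suppose the class of $u\in H^0(Z,\OO_Z)$ is fixed by Frobenius, so that $u^p-u\in C$. Since $C$ is strictly henselian, there is $v\in C$ with $v^p-v=u^p-u$. Then $u-v$ is a locally constant $\Fp$-valued function on $Z$. It is therefore constant, and $u\in C$. By Lemma \ref{l:fixed}, $H^1_\m(C)=0$.
\end{proof}

\begin{proposition}
\label{prop:Mflat}
The $A$-module $M$ is flat.
\end{proposition}
\begin{proof}
We know that $M$ is flat at all non-maximal primes, so by Lemma \ref{l:miracle} it is enough to show that $H^i_\m(M)=0$ for $i<d$. Suppose not, and let $t<d$ be least with $H^t_\m(M)\neq0$. By Lemma \ref{l:depthtwo}, $t\geq2$.

We first show that
\begin{equation}
\label{eq:higher}
\RG_\m(M_j)\in D^{\geq t+1}\quad\textrm{for all } j\geq2.
\end{equation}
Let $E=\tau^{<d}\RG_\m(M)$. Its cohomology modules are $\kappa$-vector spaces and lie in degrees $t,\dots,d-1$. Complete the natural map $E\rightarrow M$ to a triangle
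\[
E\longrightarrow M\longrightarrow K
\]
of complexes of $A$-modules. Then $\RG_\m(K)=H^d_\m(M)[-d]$, and $K$ agrees with $M$ at non-maximal primes. By Lemma \ref{l:miracle}, the functor $K\Lt_A-$ sends bounded complexes in $D^{\geq a}$ to $D^{\geq a}$.

By (\ref{eq:kQ}), we have $\kappa\Lt_AM_j=0$ for all $j\geq1$. This has two consequences. Taking $j=1$ and using Lemma \ref{l:residue}, we get
\[
K\Lt_A\kappa\simeq(E\Lt_A\kappa)[1]\simeq E[1]\in D^{\geq t-1}.
\]
Also $E\Lt_AM_j=0$, so that $M_{j+1}=M\Lt_AM_j\simeq K\Lt_AM_j$, and hence
\[
\RG_\m(M_{j+1})\simeq K\Lt_A\RG_\m(M_j).
\]
Assume that $\RG_\m(M_j)\in D^{\geq t}$ and that $H^t_\m(M_j)$ is a $\kappa$-vector space, as is the case for $j=1$. Then
\[
K\Lt_AH^t_\m(M_j)[-t]\in D^{\geq2t-1}\quad\textrm{and}\quad K\Lt_A\tau^{>t}\RG_\m(M_j)\in D^{\geq t+1}.
\]
Since $t\geq2$, we have $2t-1\geq t+1$, so $\RG_\m(M_{j+1})\in D^{\geq t+1}$. This proves (\ref{eq:higher}) by induction.

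By (\ref{eq:triangle}) and (\ref{eq:higher}), the connecting map $H^{i-1}_\m(Q_{j+1})\rightarrow H^i_\m(Q_j)$ is surjective whenever $i\leq t$ and $j\geq2$. Thus for $i\leq t$, the module $H^i_\m(Q_2)$ is a quotient of $H^{i-r}_\m(Q_{2+r})$ for every $r\geq 0$. Lemma \ref{l:bounded} shows that the latter vanishes once $i-r<-d$. So $H^i_\m(Q_2)=0$ for $i\leq t$, and (\ref{eq:triangle}) gives an isomorphism $H^t_\m(Q)\simeq H^t_\m(M)$. As $H^t_\m(A)=0$, we obtain maps
\[
H^t_\m(C)\simeq H^t_\m(M)\simeq H^t_\m(Q)\hookrightarrow H^{t+1}_\m(\Lambda)=H^t(U_\infty,\OO),
\]
all of which commute with Frobenius. By Lemma \ref{l:fixed}, $H^t(U_\infty,\OO)$ contains a non-zero fixed element. By the Artin-Schreier sequence, this element comes from $H^t(U,\Fp)$, which is zero by hypothesis. This is a contradiction.
\end{proof}

\subsection{Descending Flatness}
We do not know that $\Lambda\rightarrow A$ is pure, so flatness does not descend formally from $C$ to $A$. We use the triangles (\ref{eq:triangle}) once more.

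\begin{proof}[Proof of Proposition \ref{prop:local}]
By Proposition \ref{prop:Mflat}, each $M_j$ is a flat $A$-module, and $\kappa\otimes_AM_j=0$. Let $N$ be a $\Lambda$-module and let $i>0$. Since $\Tor_i^\Lambda(N,A)$ injects into $\Tor_i^\Lambda(N,Q)$, it is killed by $\m_\Lambda A=\m_A$. Therefore
\[
\Tor_i^\Lambda(N,M_j)=\Tor_i^\Lambda(N,A)\otimes_AM_j=0.
\]
By (\ref{eq:triangle}), the map
\[
H^{-i-1}(N\Lt_\Lambda Q_{j+1})\longrightarrow H^{-i}(N\Lt_\Lambda Q_j)
\]
is then surjective for all $i>0$ and $j\geq1$. Iterating and applying Lemma \ref{l:bounded}, we get $\Tor_i^\Lambda(N,Q)=0$. So $Q$ is flat over $\Lambda$, and hence so is $A$.
\end{proof}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(3)} in Theorem \ref{thm:main}]
We show that $f_\infty$ is flat above $y$ by induction on $d(y)$. If $d(y)\leq1$, then $(\OO_{Y,y})_\infty$ is a field or a valuation ring, and torsion-free modules over it are flat. Otherwise, let $R$ be the strict henselization of $\OO_{Y,y}$. Then $X\times_Y\Spec R$ is a finite disjoint union of spectra of regular local rings $S$, each of which is finite and torsion-free over $R$. The non-maximal primes of $R$ lie over points of smaller codimension, so Proposition \ref{prop:local} applies to each $R\subset S$.
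\end{proof}

\section{Descent of Regularity}
\label{sec:descent}
To prove Theorem \ref{thm:descent}, one would like to take $R'=R_\infty\cap S$. The obstacle is that the linear relations in $S$ among elements of this ring need not be generated by relations defined over it. However, they have one system of generators defined over $S$ and another defined over $R_\infty$, and we can make the two agree by adjoining indeterminates.

We will use that if $S$ is regular local, then so is $S(\mathbf{t})$ for any set $\mathbf{t}$. Indeed, $S(\mathbf{t})$ is Noetherian by \cite[$0_{\mathrm{III}}$, 10.3.1.3]{ega}, it is flat over $S$, and its maximal ideal is generated by $\m_S$.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
For a row vector $a=(a_1,\dots,a_m)$ with entries in a ring $B$, let $\Syz_B(a)$ be the kernel of $a:B^m\rightarrow B$. We construct increasing sequences of local rings
\[
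\Lambda_j\subset A_j\supset S_j\qquad(j\geq0)
\]
such that both inclusions are flat and local, $S_j$ is regular, and every element of $A_j$ has a $q$-th power in $S_j$ for some $q$. We start with $\Lambda_0=R_\infty$, $A_0=S_\infty$, and $S_0=S$.

Suppose the $j$-th triple has been constructed, and let $R_j=\Lambda_j\cap S_j$. Let $a$ be a row vector over $R_j$. By flatness,
\[
\Syz_{S_j}(a)\otimes_{S_j}A_j=\Syz_{A_j}(a)=\Syz_{\Lambda_j}(a)\otimes_{\Lambda_j}A_j.
\]
Since $\Syz_{S_j}(a)$ is finitely generated, so is $\Syz_{\Lambda_j}(a)$, by faithfully flat descent. Choose matrices $u_a$ over $S_j$ and $v_a$ over $\Lambda_j$ whose columns minimally generate these two modules. As the inclusions are local, the columns of either matrix minimally generate $\Syz_{A_j}(a)$. So $u_a$ and $v_a$ have the same number $r_a$ of columns, and
\[
v_a=u_ah_a\quad\textrm{for some } h_a\in GL_{r_a}(A_j).
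\]
Let $t_a$ be an $r_a\times r_a$ matrix of new indeterminates, and put $g_a=h_at_a$. Let $\mathbf{t}_j$ (resp. $\mathbf{g}_j$) be the set of entries of all of the $t_a$ (resp. $g_a$), as $a$ runs through the row vectors over $R_j$. These two sets differ by an invertible linear substitution, so $A_j[\mathbf{t}_j]$ is also a polynomial ring on $\mathbf{g}_j$. We define
\[
\Lambda_{j+1}=\Lambda_j(\mathbf{t}_j),\qquad A_{j+1}=A_j(\mathbf{t}_j)=A_j(\mathbf{g}_j),\qquad S_{j+1}=S_j(\mathbf{g}_j).
\]
The inclusions into $A_{j+1}$ are again flat and local, and $S_{j+1}$ is regular. Writing an element of $A_{j+1}$ as a fraction in the variables $\mathbf{g}_j$, we see that it has a $q$-th power in $S_{j+1}$. This completes the construction.

The matrix
\[
w_a=v_at_a=u_ag_a
\]
has entries in both $\Lambda_{j+1}$ and $S_{j+1}$, that is, in $R_{j+1}$. Since $\det g_a$ is a unit of $S_{j+1}$, the columns of $w_a$ generate $\Syz_{S_{j+1}}(a)$.

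Let $\Lambda'$, $A'$, $S'$, and $R'$ be the unions of the $\Lambda_j$, $A_j$, $S_j$, and $R_j$. Let $\mathbf{t}$ and $\mathbf{g}$ be the unions of the $\mathbf{t}_j$ and $\mathbf{g}_j$. Then $\Lambda'=R_\infty(\mathbf{t})$, the ring $S'=S(\mathbf{g})$ is regular, and $R'=\Lambda'\cap S'$ contains $R$. An element of $R'$ which is a unit of $A'$ is a unit of both $\Lambda'$ and $S'$. So $R'$ is local and $R'\rightarrow S'$ is a local map.

Any row vector $a$ over $R'$ is defined over some $R_j$. Since $S'$ is flat over $S_{j+1}$, the module $\Syz_{S'}(a)$ is generated by the columns of $w_a$, which lie in $\Syz_{R'}(a)$. By the equational criterion, $R'\rightarrow S'$ is flat, hence faithfully flat. Therefore $R'$ is Noetherian, and it is regular by \cite[Thm 23.7]{matsumura}. Finally, every element of $\Lambda'$ has a $q$-th power in $S'$, and so in $R'$. Thus $R'_\infty=\Lambda'_\infty=R(\mathbf{t})_\infty$.
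\end{proof}

Popescu's theorem allows us to return to finite type.

\begin{lemma}
\label{l:popescu}
Let $y$ be a closed point of a variety $Y$ and let $R=\OO_{Y,y}$. If there is a regular local ring $R'$ with $R\subset R'\subset R(\mathbf{t})_\infty$, then a neighborhood of $y$ is smooth up to Frobenius.
\end{lemma}
\begin{proof}
Let $\Spec B$ be an affine neighborhood of $y$. Since $k$ is perfect, $R'$ is a filtered colimit of smooth $k$-algebras \cite{popescu}. So $B\rightarrow R'$ factors through a smooth $k$-algebra $P$, which we may take to be a domain. The image of $P$ in $R(\mathbf{t})_\infty$ lies in a subring of the form
\[
R_\infty[t_1^{1/q},\dots,t_m^{1/q}][1/\beta],
\]
where the polynomial $\beta$ is non-zero modulo the maximal ideal of $R_\infty$. As $k$ is infinite, we can specialize the $t_i^{1/q}$ to elements of $k$ so that $\beta$ becomes a unit. This gives a $B$-algebra map $P\rightarrow R_\infty$. Its image lies in $B[1/b]^{1/p^e}$ for some $e$ and some $b\in B$ not vanishing at $y$. Composing
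\[
B[1/b]\longrightarrow P[1/b]\longrightarrow B[1/b]^{1/p^e}
\]
with the $p^e$-th power map, we get the required factorization of $F^e$.
\end{proof}

\section{Varieties which are Smooth up to Frobenius}
\label{sec:proofs}
We now prove the remaining implications, beginning with the consequences of Definition \ref{def:frob}.

\begin{proposition}
\label{prop:converse}
Let $Y$ be a normal variety which is smooth up to Frobenius. Then $Y$ is $F$-nilpotent, locally simply connected, and \'etale locally the image of a smooth variety under a finite morphism.
\end{proposition}
\begin{proof}
We may assume that $F^e=\rho\iota$ on all of $Y$. Let $y\in Y$, let $(R,\m)$ be its local ring, and let $d=d(y)$. Let $P$ be the local ring of $W$ at $\iota(y)$. We have local maps $R\rightarrow P\rightarrow R$ whose composite is $F^e$. If $\mf{a}$ is the kernel of the second map, then $P/\mf{a}$ lies between $R^{p^e}$ and $R$. So $\dim P/\mf{a}=d$, and $\m P+\mf{a}$ is $\m_P$-primary. The dimension inequality for regular local rings \cite[Ch. V]{localalgebra} gives
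\begin{equation}
\label{eq:height}
\dim P/\m P\leq\dim P-d,\quad\textrm{that is,}\quad\hgt\m P\geq d.
\end{equation}

By (\ref{eq:height}), $H^i_\m(P)=0$ for $i<d$, so $F^e$ kills $H^i_\m(R)$. If $\eta\in0^*$, then the image of $\eta$ in $H^d_\m(P_\infty)$ is killed by all $c^{1/q}$ for some non-zero $c\in R$. It is therefore zero by Lemma \ref{l:nofixed}. Mapping back to $R_\infty$, we see that $\eta$ is killed by a power of Frobenius. Thus $Y$ is $F$-nilpotent.

Suppose $d\geq2$. Passing to strict henselizations, we obtain maps $U_y\rightarrow U'\rightarrow U_y$ whose composite is a universal homeomorphism, where $U'$ is the complement of $V(\m P^{sh})$ in $\Spec P^{sh}$. By (\ref{eq:height}) and purity of the branch locus \cite[X.3.1]{sga1}, $U'$ is simply connected. Hence so is $U_y$.

Lastly, suppose $y$ is closed, so that $d=\dim Y$ and $P$ has residue field $k$. By (\ref{eq:height}), we can choose $\dim P-d$ members of a regular system of parameters of $P$ which, together with $\m$, generate an $\m_P$-primary ideal. Near $\iota(y)$, they cut out a smooth subvariety of $W$ of dimension $d$ which is quasi-finite over $Y$. After base change to a suitable connected \'etale neighborhood $Y'$ of $y$, this subvariety has a connected component which is finite over $Y'$ \cite[IV, 18.12.1]{ega}. That component has dimension $d$, so it surjects onto $Y'$.
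\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proved (1)$\Rightarrow$(3) in Section \ref{sec:flat}. Theorem \ref{thm:descent} gives (3)$\Rightarrow$(5), Lemma \ref{l:popescu} gives (5)$\Rightarrow$(6), and Proposition \ref{prop:converse} gives (6)$\Rightarrow$(2). It remains to show (3)$\Leftrightarrow$(4) and (2)$\Rightarrow$(1). Fix $y\in Y$, let $(R,\m)$ be its local ring, and let $S=(f_*\OO_X)_y$ and $d=d(y)$.

Since $S_\infty$ is coherent and coherence descends along faithfully flat maps, (3) implies (4). Conversely, every prime of $S$ has the same height as its contraction to $R$, and $S_\infty$ is flat over the regular ring $S$. So if (4) holds, Lemma \ref{l:miracle} applies to $K=S_\infty$ and gives (3).

Now assume (2). We may suppose $d\geq2$. We have $H^i_\m(R_\infty)=0$ for $i<d$. There is an $R$-linear map $S\rightarrow R$ sending $1$ to a non-zero element, so the kernel of $H^d_\m(R)\rightarrow H^d_\m(S)$ is contained in $0^*$. Hence $H^d_\m(R_\infty)\rightarrow H^d_\m(S_\infty)$ is injective. Both statements persist after base change to the strict henselization, over which $S$ becomes a product of regular local rings. Let $\Lambda=(R^{sh})_\infty$ and $U=(U_y)_\infty$. By Lemma \ref{l:nofixed}, $F-1$ is injective on $H^d_\m(\Lambda)=H^{d-1}(U,\OO)$. Moreover, $H^i(U,\OO)=0$ for $0<i<d-1$, and $F-1$ is surjective on the strictly henselian ring $H^0(U,\OO)=\Lambda$. The Artin-Schreier sequence now shows that $H^i(U_y,\Fp)=0$ for $0<i<d$.
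\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
Suppose $Y$ is smooth up to Frobenius. By Proposition \ref{prop:converse}, there is an \'etale cover $\{Y_i\rightarrow Y\}$ by varieties which are finite images of smooth varieties $X_i$. Frobenius commutes with \'etale base change, so each $Y_i$ is smooth up to Frobenius. By Theorem \ref{thm:main}, each $Y_i$ is topologically smooth, and hence so is $Y$.

Conversely, suppose $Y$ is topologically smooth and has such a cover. By Theorem \ref{thm:main}, the composites $X_i\rightarrow Y$ are flat after perfection. Every closed point of $Y$ is in the image of one of them, so Theorem \ref{thm:descent} and Lemma \ref{l:popescu} show that $Y$ is smooth up to Frobenius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consequences}]
Let $R=\OO_{Y,y}$ and let $R'$ be as in Theorem \ref{thm:main}(5). By smooth base change and passage to the limit, $U_y$ has the same $\Z/\ell$-cohomology as the punctured spectrum of the strict henselization of $R(\mathbf{t})$. Since $R(\mathbf{t})_\infty=R'_\infty$, we may replace $R(\mathbf{t})$ by the regular local ring $R'$, which has dimension $d(y)$. Then (a) follows from absolute purity \cite{fujiwara}.

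For (b), we can choose a single $q=p^e$ for a finite cover as in Definition \ref{def:frob}. Let $R\rightarrow P\rightarrow R$ be as in the proof of Proposition \ref{prop:converse}. The first map is an injection into a regular domain, in which all ideals are tightly closed, so $I^*\subset IP$. Applying the second map gives $(I^*)^{[q]}\subset I^{[q]}$.
\end{proof}

\section{Quotients by Finite Group Schemes}
\label{sec:quotients}
To deduce Corollary \ref{cor:cst}, we translate local simple connectedness into group theory. This is the standard application of purity found in \cite{serre} and \cite{kw}.

\begin{lemma}
\label{l:stabilizers}
Let $\Gamma$ be a finite group acting faithfully on a smooth affine variety $X$. Then $X/\Gamma$ is locally simply connected if and only if the stabilizer of every $x\in X(k)$ is generated by pseudo-reflections at $x$.
\end{lemma}
\begin{proof}
For $\xi\in X$, let $I_\xi\subset\Gamma$ be the subgroup fixing the closure of $\xi$ pointwise. Let $y$ be the image of $\xi$, and suppose $d(y)\geq2$. Then $U_y=U_\xi/I_\xi$, and $U_\xi$ is simply connected by purity. The inertia groups at the points of $U_\xi$ are the groups $I_{\xi'}$ for the proper generizations $\xi'$ of $\xi$. So $\pi_1(U_y)$ is the quotient of $I_\xi$ by the subgroup which these generate.

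By induction on codimension, $X/\Gamma$ is thus locally simply connected if and only if every $I_\xi$ is generated by elements fixing a prime divisor through $\xi$. It suffices to test this at closed points, since a general closed point of $\overline{\{\xi\}}$ lies on the same irreducible components of the fixed loci as $\xi$ does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cst}]
The quotient $X/G=\Spec\OO(X)^G$ is a normal variety, and $X\rightarrow X/G$ is finite and surjective. We have $G=G^0\rtimes G(k)$, and for large $q$ every $q$-th power in $\OO(X)$ is $G^0$-invariant. So $X/G(k)\rightarrow X/G$ is a universal homeomorphism. The corollary follows from Lemma \ref{l:stabilizers} and the equivalence (2)$\Leftrightarrow$(6) of Theorem \ref{thm:main}.
\end{proof}

We close with two examples. The first shows that the Frobenius cannot be removed from Theorem \ref{thm:main}, even for Galois covers. The second shows that the cohomological condition cannot be removed, even for linear actions.

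\begin{example}
\label{ex:singular}
Let $\Z/p$ act on $\mathbb{P}^2$ by $[u:v:w]\mapsto[u:v:w+u]$. The invariants of the homogeneous coordinate ring are $k[u,v,w^p-u^{p-1}w]$, so the quotient is $\mathbb{P}(1,1,p)$. It is universally homeomorphic to $\mathbb{P}^2$, hence topologically smooth. However, it is singular, and so the quotient map is not flat.
\end{example}

\begin{example}
\label{ex:H2}
Let $m=2p+1$ and let $\lambda_1,\dots,\lambda_m$ be linear forms on $k^3$, any three of which are independent. Let $L\subset k^m$ be the image of $(\lambda_1,\dots,\lambda_m)$ and let $V=k^3\oplus k^m/L$. Let $c\in\Fp^m$ act on $V$ by
\[
(x,v)\longmapsto\bigl(x,\ v+(c_1\lambda_1(x),\dots,c_m\lambda_m(x))\bigr).
\]
The diagonal acts trivially, so we obtain an action of $\Gamma=\Fp^m/\Fp$.

If $c$ fixes $(x,v)$, then there is $x'\in k^3$ with $c_i\lambda_i(x)=\lambda_i(x')$ for all $i$. Three of the $c_i$ have a common value $\gamma$, which forces $x'=\gamma x$. So $c_i=\gamma$ whenever $\lambda_i(x)\neq0$. It follows that the stabilizer of $(x,v)$ in $\Gamma$ is generated by the standard vectors $e_i$ with $\lambda_i(x)=0$. These are pseudo-reflections at $(x,v)$, so $V/\Gamma$ is locally simply connected.

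Let $\xi$ be the generic point of $\{x=0\}$ and let $y$ be its image, so that $d(y)=3$. Consider the coarse space map $\pi:[U_\xi/\Gamma]\rightarrow U_y$ and the exact sequence
\[
H^1([U_\xi/\Gamma],\Fp)\longrightarrow H^0(U_y,R^1\pi_*\Fp)\longrightarrow H^2(U_y,\Fp).
\]
Since $U_\xi$ is simply connected, the first term is $\Hom(\Gamma,\Fp)$, of dimension $m-1$. The sheaf $R^1\pi_*\Fp$ is the quotient of the constant sheaf $\Hom(\Gamma,\Fp)$ whose stalk at a point with inertia group $I$ is $\Hom(I,\Fp)$. At most two of the $\lambda_i$ vanish at any point of $U_\xi$, and the corresponding $e_i$ form a basis of $I$. So $R^1\pi_*\Fp$ is the direct sum of the constant sheaves $\Fp$ on the images of the $m$ divisors $\{\lambda_i=0\}$, and the middle term has dimension $m$. Hence $H^2(U_y,\Fp)\neq0$, and $V/\Gamma$ satisfies none of the conditions of Theorem \ref{thm:main}.
\end{example}

\begin{thebibliography}{99}

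\bibitem{bs} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{bb} M. Blickle and R. Bondu, \emph{Local cohomology multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier \textbf{55} (2005), 2239--2256.

\bibitem{chen} Y. Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.

\bibitem{dufresne} E. Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. \textbf{221} (2009), 1979--1989.

\bibitem{dj} E. Dufresne and J. Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. \textbf{270} (2015), 565--581.

\bibitem{fujiwara} K. Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. 36, 2002, 153--183.

\bibitem{gr} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

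\bibitem{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES, 1961--1967.

\bibitem{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{kw} V. Kac and K. Watanabe, \emph{Finite linear groups whose ring of invariants is a complete intersection}, Bull. Amer. Math. Soc. \textbf{6} (1982), 221--223.

\bibitem{kollar} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem{kunz} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{liu} Z. Liu, \emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem{matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

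\bibitem{popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{satriano} M. Satriano, \emph{The Chevalley-Shephard-Todd theorem for finite linearly reductive group schemes}, Algebra Number Theory \textbf{6} (2012), 1--26; arXiv:0911.2058.

\bibitem{serre} J.-P. Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp. 8, 1968.

\bibitem{localalgebra} J.-P. Serre, \emph{Local algebra}, Springer, 2000.

\bibitem{shimomoto} K. Shimomoto, \emph{$F$-coherent rings with applications to tight closure theory}, J. Algebra \textbf{338} (2011), 24--34.

\bibitem{st} V. Srinivas and S. Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. \textbf{305} (2017), 456--478.

\bibitem{xu} Z. Xu, \emph{Finite covers and quotient singularities}, arXiv:2612.24504.

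\end{thebibliography}

\end{document}
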